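\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{S}^{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cY}{\overline{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dou}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title{Boundary values of quasiconformal maps onto metric disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

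\begin{abstract}
We prove that a weakly quasiconformal map from $\D$ onto a metric disk $Y$ of finite area extends continuously to the completion $\cY$ if and only if $Y$ has property S. The boundary $\partial Y$ may have infinite area and need not be a Jordan curve. The boundary maps that arise are exactly the continuous maps with finite Douglas integral.

For a quasiconformal map onto a metric Jordan domain of finite area, we show that the extension is quasiconformal if and only if every compact subset of $\T$ whose image has zero length is removable for conformal mappings. We also prove that a bounded turning boundary with quadratic area growth is always bi-Lipschitz equivalent to a planar quasicircle. This settles a question of Ikonen.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(Y,d)$ be a metric space homeomorphic to the open unit disk $\D$. We call $Y$ a \emph{metric disk} if its Hausdorff $2$-measure $\HH^2$, or \emph{area}, is locally finite. We write $\cY$ for the completion and $\partial Y=\cY\setminus Y$ for the \emph{boundary}. A metric disk is a \emph{metric Jordan domain} if some homeomorphism $\cD\to\cY$ takes $\D$ onto $Y$. These definitions put no restriction on $\HH^2(\partial Y)$.

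A continuous map is \emph{monotone} if its fibers are connected. A proper monotone surjection $\phi$ is \emph{weakly $K$-quasiconformal} if
\begin{equation}\label{eq:wqc}
  \Mod\Gamma\le K\Mod\phi\Gamma
\end{equation}
for every path family $\Gamma$. A homeomorphism is \emph{$K$-quasiconformal} if both it and its inverse satisfy \eqref{eq:wqc}.

Rajala \cite{Raj17} characterized the metric disks that are quasiconformal images of planar domains. Ntalampekos and Romney \cite[Theorem 1.2]{NR22} proved that every metric disk is the image of $\D$ or $\C$ under a weakly $(4/\pi)$-quasiconformal map; see \cite{MW21,NR23} for length spaces. The boundary behaviour of a given parametrization was studied by Ikonen. His main result \cite[Theorem 1.1]{Iko21} says that $\phi\colon\D\to Y$ extends to a monotone surjection $\cD\to\cY$ when $\phi$ is a quasiconformal homeomorphism, $Y$ is a metric Jordan domain, and $\HH^2(\cY)<\infty$. In this paper we find the exact condition for a continuous extension, identify all of the resulting boundary maps, and decide from the boundary map whether the extension is quasiconformal.

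\subsection{Carath\'eodory's theorem}
The space $Y$ has \emph{property S} if for every $\epsilon>0$ it is a finite union of connected sets of diameter less than $\epsilon$ \cite{Why42}. It is \emph{locally connected at the boundary} if for all $y\in\partial Y$ and $\epsilon>0$ there is $r>0$ such that $Y\cap B(y,r)$ lies in a connected subset of $Y\cap B(y,\epsilon)$. Metric Jordan domains have both properties. We denote
\[
 \partial_\infty Y=\{y\in\partial Y\colon \HH^2(Y\cap B(y,r))=\infty\text{ for all }r>0\}.
\]
This closed set is empty when $\HH^2(Y)<\infty$.

\begin{thm}\label{thm:cara}
Let $Y$ be a metric disk such that $\partial_\infty Y$ contains no non-trivial continuum, and let $\phi\colon\D\to Y$ be weakly quasiconformal. Then $\phi$ has a continuous extension $\Phi\colon\cD\to\cY$ if and only if $Y$ has property S.

In this case $\Phi$ is surjective and $\Phi(\T)=\partial Y$. Moreover, $\Phi$ is monotone if and only if $Y$ is locally connected at the boundary.
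\end{thm}

Thus the conclusion of Ikonen's theorem holds for every weakly quasiconformal map onto a metric Jordan domain that has finite area near a dense set of boundary points. Theorem~\ref{thm:cara} is the metric form of the Carath\'eodory--Torhorst theorem. Its proof is short, and adapts V\"ais\"al\"a's argument for Euclidean domains that are finitely connected on the boundary \cite[Section 17]{Vai71}. Related results in terms of prime ends, for homeomorphisms of domains in ambient metric spaces, appear in \cite{Ada16,KLS19}.

The assumption on $\partial_\infty Y$ cannot be dropped, and no rate of area growth can replace it.

\begin{prop}\label{prop:sharp}
Let $A\colon(0,\infty)\to[1,\infty)$ satisfy $A(t)\to\infty$ as $t\to0^+$. There is a metric Jordan domain $Y$ such that $\partial Y$ is rectifiable, $\partial_\infty Y$ is an arc, and
\[
 \HH^2(\{y\in Y\colon d(y,\partial Y)>t\})\le A(t)\quad\text{for all }t>0,
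\]
and such that quasiconformal maps $\D\to Y$ exist but none extends continuously to $\cD$.
\end{prop}

Theorem~\ref{thm:cara} also removes the assumption $\HH^2(\partial Y)<\infty$ from the uniformization of closed disks in \cite[Theorem 1.2]{NR22}. This is a real gain, since the boundary of a metric Jordan domain of finite area can have arbitrarily large Hausdorff dimension (Example~\ref{ex:large}).

\begin{cor}\label{cor:unif}
Let $Y$ be a metric Jordan domain with $\HH^2(Y)<\infty$. There is a weakly $(4/\pi)$-quasiconformal map $\Phi\colon\cD\to\cY$ that restricts to a weakly $(4/\pi)$-quasiconformal map of $\D$ onto $Y$.
\end{cor}

\subsection{Boundary values}
We call $g=\Phi|_{\T}$ the \emph{boundary map} of $\phi$. The \emph{Douglas integral} \cite{Dou31} of a continuous map $g$ from $\T$ to a metric space is
\[
 \Dou(g)=\int_{\T}\int_{\T}\frac{d(g(\xi),g(\eta))^2}{|\xi-\eta|^2}\,d\HH^1(\xi)\,d\HH^1(\eta).
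\]
Its finiteness is the only constraint on boundary maps of disks of finite area.

\begin{thm}\label{thm:douglas}
Let $g\colon\T\to Z$ be a non-constant continuous surjection onto a metric space.
\begin{enumerate}[label=(\alph*)]
\item If $g$ is the boundary map of a weakly $K$-quasiconformal map onto a metric disk $Y$, then $\Dou(g)\le32K\HH^2(Y)$.
\item If $\Dou(g)<\infty$, there are a metric disk $Y$, with $\partial Y=Z$ isometrically and $\HH^2(Y)\le5\Dou(g)$, and a $1$-quasiconformal map $\D\to Y$ with boundary map $g$. If $Z$ is a Jordan curve and $g$ is monotone, then $Y$ is a metric Jordan domain.
\end{enumerate}
\end{thm}

Part (a) is the usual trace inequality, and the content lies in (b). Together with Corollary~\ref{cor:unif}, the theorem shows that a metric Jordan curve bounds a metric Jordan domain of finite area exactly when it has a monotone parametrization with finite Douglas integral. Here $Y$ depends on $g$. Extending a given $g$ into a given surface is a different problem, for which see \cite{MVW25}.

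We next ask when $\Phi$ is quasiconformal. Call $y\in\cY$ \emph{negligible} if the non-constant paths in $\cY$ through $y$ form a family of zero modulus. Call a compact set $E\subset\T$ \emph{removable} if $\T\setminus E$ has inner logarithmic capacity $1$; see Section~\ref{sec:removable}. By Ahlfors and Beurling \cite[Theorem 14]{AB50}, these are the subsets of $\T$ that are removable for conformal mappings, also known as NED sets. Compact sets of zero length are removable, arcs are not, and Cantor sets of positive length can be of either kind.

\begin{thm}\label{thm:qc}
Let $\phi\colon\D\to Y$ be a $K$-quasiconformal map onto a metric Jordan domain with $\HH^2(Y)<\infty$. Let $\Phi$ be its extension and $g$ its boundary map. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is a quasiconformal homeomorphism.
\item $g(\xi)$ is negligible for almost every $\xi\in\T$.
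\item Every compact set $E\subset\T$ with $\HH^1(g(E))=0$ is removable.
\end{enumerate}
If they hold, then $\Phi$ is $K$-quasiconformal.
\end{thm}

Ikonen \cite[Proposition 1.2]{Iko21} obtained (i) when $\HH^2(\partial Y)<\infty$ and, at \emph{every} boundary point $y$, the modulus of the paths joining $\overline B(y,r)$ to $\cY\setminus B(y,R)$ tends to zero with $r$; see also \cite[Theorem 1.10]{NR22}. Such points are negligible, so his result is contained in the implication (ii)$\Rightarrow$(i).

Condition (iii) does not mention the interior of $Y$. Hence the quasiconformality of $\Phi$ is determined by the map $g\colon\T\to\partial Y$ alone. For instance, $\Phi$ is quasiconformal whenever the harmonic measure $g_*(\HH^1|_{\T})$ is absolutely continuous with respect to $\HH^1$.

Removable sets were first connected with metric surfaces by Ikonen and Romney \cite{IR22}. Ntalampekos \cite{Nta24} showed that a compact planar set is removable if and only if some quasiconformal map of the plane onto a metric surface sends it to a set of zero length. The implication (i)$\Rightarrow$(iii) is a boundary counterpart of those results. The main point of Theorem~\ref{thm:qc} is the converse. No singular set is given in advance, and we have to construct a non-removable set from the failure of quasiconformality.

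\subsection{Quasicircles}
A metric space has \emph{$\lambda$-bounded turning} if any two points $a,b$ lie in a continuum of diameter at most $\lambda d(a,b)$. Suppose that $\partial Y$ has bounded turning and that
\begin{equation}\label{eq:growth}
 \HH^2(Y\cap B(y,r))\le C_Ur^2\quad\text{for all }y\in\partial Y\text{ and }0<r<\diam\partial Y.
\end{equation}
For the domains considered in \cite{Iko21}, Proposition 1.4 there bounds the Assouad dimension $\dim_A\partial Y$ by $2$. Whether $\partial Y$ must admit a bi-Lipschitz embedding into the plane was left open. Such an embedding was obtained under annular linear local connectivity and a lower area bound in \cite[Theorem 1.5]{Iko21}, which localizes a result of Merenkov and Wildrick \cite{MW13}. Neither assumption is needed, and neither is a quasiconformal parametrization.

\begin{thm}\label{thm:planar}
Let $Y$ be a metric Jordan domain satisfying \eqref{eq:growth} whose boundary has $\lambda$-bounded turning. Then
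\[
 \dim_A\partial Y\le2-\frac{1}{1024\,\lambda C_U},
\]
and $\partial Y$ is bi-Lipschitz equivalent to a quasicircle in the plane.
\end{thm}

Conversely, every planar quasicircle bounds a domain satisfying these assumptions. The order $1/C_U$ of the gap is optimal (Example~\ref{ex:snow}).

\subsection{Outline}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:cara} and Corollary~\ref{cor:unif} are proved in Section~\ref{sec:cara}. A single construction in Section~\ref{sec:values} gives Proposition~\ref{prop:sharp} and Theorem~\ref{thm:douglas}. Sections~\ref{sec:qc} and \ref{sec:planar} contain the proofs of Theorems~\ref{thm:qc} and \ref{thm:planar}, and Section~\ref{sec:remarks} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Paths are defined on compact intervals, and $|\gamma|$ is the image of $\gamma$. Balls $B(y,r)$ centered in $\cY$ are taken in $\cY$. We write $m$ for the length measure on $\T$, normalized so that $m(\T)=1$. We use the convention $0\cdot\infty=0$.

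\subsection{Modulus and upper gradients}
We refer to \cite[Chapters 5 and 6]{HKST15} for the facts recalled here. The \emph{modulus} $\Mod\Gamma$ of a path family in a metric space $X$ is the infimum of $\int_X\rho^2\,d\HH^2$ over all \emph{admissible} $\rho$. These are the Borel functions $\rho\colon X\to[0,\infty]$ with $\int_\gamma\rho\,ds\ge1$ for every rectifiable $\gamma\in\Gamma$. We use this definition also in $\cY$, where $\HH^2$ need not be $\sigma$-finite.

Modulus is countably subadditive. We have $\Mod\Gamma=0$ if and only if some Borel function $\rho\ge0$ in $L^2(X)$ has infinite integral over every rectifiable path in $\Gamma$. \emph{Almost every path} means every path outside such a family. By Fuglede's lemma, a sequence converging in $L^2(X)$ has a subsequence converging in $L^1$ along almost every path.

Let $f\colon X\to X'$ be continuous and $G\colon X\to[0,\infty]$ Borel. The \emph{upper gradient inequality} on a rectifiable path $\gamma\colon[a,b]\to X$ reads
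\[
 d(f(\gamma(a)),f(\gamma(b)))\le\int_\gamma G\,ds.
\]
If it holds for every (almost every) rectifiable path, $G$ is an \emph{upper gradient} (a \emph{weak upper gradient}) of $f$. A weak upper gradient in $L^2$ is an $L^2$-limit of upper gradients.

We say that a rectifiable path $\gamma$ is \emph{good} for $(f,G)$ if $\int_\gamma G\,ds<\infty$ and the inequality holds on all subpaths of $\gamma$. If $G\in L^2$ is a weak upper gradient, almost every path is good. For a good path, $f\circ\gamma$ is rectifiable and
\begin{equation}\label{eq:chain}
 \int_{f\circ\gamma}\rho\,ds\le\int_\gamma(\rho\circ f)\,G\,ds\quad\text{for all Borel }\rho\ge0.
\end{equation}

The next result is due to Williams \cite[Theorem 1.1]{Wil12} for homeomorphisms, and is contained in \cite[Theorem 7.1]{NR23} in general.

\begin{thm}\label{thm:analytic}
A weakly $K$-quasiconformal map $f\colon X\to X'$ between metric disks has a weak upper gradient $\rho_f$ such that
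\begin{equation}\label{eq:analytic}
 \int_X(\rho\circ f)^2\rho_f^2\,d\HH^2\le K\int_{X'}\rho^2\,d\HH^2\quad\text{for all Borel }\rho\ge0.
\end{equation}
\end{thm}

We always extend $\rho_f$ by zero to $\partial X$.

\begin{lemm}\label{lem:gaps}
Let $f\colon X\to X'$ be continuous, $U\subset X$ open, and $\gamma\colon[a,b]\to X$ rectifiable. If all subpaths of $\gamma$ lying in $U$ are good for $(f,G)$, then
\[
 d(f(\gamma(a)),f(\gamma(b)))\le\HH^1(f(|\gamma|\setminus U))+\int_\gamma G\,ds.
\]
In particular, $\gamma$ is good if the first term on the right vanishes and the second is finite.
\end{lemm}

\begin{proof}
The left-hand side is at most the $\HH^1$-measure of the connected set $f(|\gamma|)$. This set is the union of $f(|\gamma|\setminus U)$ and the sets $f(\gamma(J))$, where $J$ runs over the countably many components of $\gamma^{-1}(U)$. Each $f(\gamma(J))$ has measure at most $\int_{\gamma|_J}G\,ds$. For the last claim, apply the inequality to the subpaths of $\gamma$.
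\end{proof}

\subsection{Removable sets}\label{sec:removable}
For a probability measure $\nu$ on $\T$, let $\hat\nu(n)=\int\overline{\xi}^{\,n}\,d\nu(\xi)$ and
\[
 I(\nu)=\iint\log\frac1{|\xi-\eta|}\,d\nu(\xi)\,d\nu(\eta),\qquad W_\nu(z)=\sum_{n\ge1}\frac{\hat\nu(n)}{n}z^n.
\]
In $\D$, the function $\re W_\nu$ is the logarithmic potential of $\nu$. We have the classical identities
\begin{equation}\label{eq:energy}
 I(\nu)=\sum_{n\ge1}\frac{|\hat\nu(n)|^2}{n}=\frac1\pi\int_\D|W_\nu'|^2\,d\HH^2.
\end{equation}
By definition, a compact set $E\subset\T$ is removable if and only if $\T\setminus E$ carries compactly supported probability measures of arbitrarily small energy $I(\nu)$. This is the only description of removability that we use.

Three facts follow from \eqref{eq:energy}. First, the measures can be taken to have smooth densities, since mollifying does not increase the energy. Second, $E$ is removable if $m(E)=0$: restrict $m$ to large compact subsets of $\T\setminus E$ and normalize. Third, a removable set contains no arc, since $I(\nu_k)\to0$ implies $\nu_k\to m$ weakly.

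\section{Carath\'eodory's theorem}\label{sec:cara}

\subsection{Proof of Theorem \ref{thm:cara}}
A proper monotone surjection is a closed map, so the preimage of every connected set under it is connected. The next lemma also covers maps defined on $\C$, which we need for Corollary~\ref{cor:unif}.

\begin{lemm}\label{lem:limit}
Let $Y$ be a metric disk with property S such that $\partial_\infty Y$ contains no non-trivial continuum. Let either $\Omega=\D$ and $\xi\in\T$, or $\Omega=\C$ and $\xi=\infty$. Then every weakly quasiconformal map $\phi\colon\Omega\to Y$ has a limit in $\cY$ at $\xi$.
\end{lemm}

\begin{proof}
By property S, the space $\cY$ is compact. The cluster set $C$ of $\phi$ at $\xi$ is a nested intersection of continua, hence a continuum. Since $\phi$ is proper, $C\subset\partial Y$. Suppose that $C$ is not a point. Choose $y_1\in C\setminus\partial_\infty Y$, $y_2\in C\setminus\{y_1\}$ and $r>0$ with
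\[
 d(y_1,y_2)>3r\quad\text{and}\quad\HH^2(Y\cap B(y_1,2r))<\infty.
\]
Cover $Y$ by finitely many connected sets of diameter less than $r$. For $i=1,2$, take a sequence tending to $\xi$ whose images tend to $y_i$. One of the covering sets, say $A_i$, contains infinitely many of these images. Then $y_i\in\overline{A_i}$, and $P_i=\phi^{-1}(A_i)$ is a connected set accumulating at $\xi$.

Let $\Gamma$ be the family of paths in $\Omega$ joining $P_1$ to $P_2$. We have $A_1\subset B(y_1,r)$ and $A_2\cap B(y_1,2r)=\emptyset$. So $r^{-1}\chi_{Y\cap B(y_1,2r)}$ is admissible for $\phi\Gamma$, and \eqref{eq:wqc} gives $\Mod\Gamma<\infty$.

If $\Omega=\D$, the arc $S_s=\D\cap\{|z-\xi|=s\}$ meets both $P_1$ and $P_2$ for all small $s$. If $\Omega=\C$, the circle $S_s=\{|z|=s\}$ does so for all large $s$. For these $s$, every $\rho$ admissible for $\Gamma$ satisfies $\int_{S_s}\rho^2\,d\HH^1\ge(2\pi s)^{-1}$. Integrating in $s$ gives $\Mod\Gamma=\infty$, a contradiction.
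\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cara}]
If $\phi$ extends continuously, then it is uniformly continuous, and $Y$ inherits property S from $\D$. Conversely, if $Y$ has property S, then $\phi$ has a limit at every point of $\T$ by Lemma~\ref{lem:limit}. These limits define a continuous extension $\Phi$. Its image is compact and dense, so $\Phi$ is surjective. Properness gives $\Phi(\T)\subset\partial Y$, and equality follows since $\Phi(\D)=Y$.

Only the fibers over boundary points matter for monotonicity, so fix $y\in\partial Y$. If $Y$ is locally connected at the boundary, there are radii $r_k\to0$ and connected sets $A_k$ with $Y\cap B(y,r_{k+1})\subset A_k\subset Y\cap B(y,r_k)$. Then $\Phi^{-1}(y)=\bigcap_k\overline{\phi^{-1}(A_k)}$ is a nested intersection of continua, so it is connected.

Conversely, suppose that $\Phi^{-1}(y)$ is a continuum in $\T$, and let $\epsilon>0$. This continuum has an open neighbourhood $N$ in $\cD$ such that $N\cap\D$ is connected and $\Phi(N)\subset B(y,\epsilon)$. The compact set $\Phi(\cD\setminus N)$ omits $y$. Hence the connected set $\phi(N\cap\D)$ contains $Y\cap B(y,r)$ for small $r$.
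\end{proof}

\subsection{Proof of Corollary \ref{cor:unif}}
The inequality \eqref{eq:wqc} always passes to the extension.

\begin{lemm}\label{lem:oneside}
Let $\HH^2(Y)<\infty$, and let $\phi\colon\D\to Y$ be weakly $K$-quasiconformal with continuous extension $\Phi$. Then $\Mod\Gamma\le K\Mod\Phi\Gamma$ for every path family $\Gamma$ in $\cD$.
\end{lemm}

\begin{proof}
By \eqref{eq:analytic}, $\rho_\phi\in L^2(\D)$. For $0<t<1$, the map $z\mapsto\phi(tz)$ on $\cD$ has the weak upper gradient $t\rho_\phi(tz)$. As $t\to1$, these maps converge uniformly to $\Phi$, and their weak upper gradients converge to $\rho_\phi$ in $L^2$. By Fuglede's lemma, $\rho_\phi$ is a weak upper gradient of $\Phi$ on $\cD$. If $\rho$ is admissible for $\Phi\Gamma$, then by \eqref{eq:chain} the function $(\rho\circ\Phi)\rho_\phi$ is admissible for $\Gamma$ outside a subfamily of zero modulus. Now apply \eqref{eq:analytic}.
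\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
By \cite[Theorem 1.2]{NR22}, there is a weakly $(4/\pi)$-quasiconformal map $\phi\colon\Omega\to Y$ with $\Omega=\D$ or $\Omega=\C$. If $\Omega=\C$, every point of $\partial Y$ is a cluster value of $\phi$ at $\infty$, contrary to Lemma~\ref{lem:limit}. So $\Omega=\D$, and Theorem~\ref{thm:cara} and Lemma~\ref{lem:oneside} finish the proof.
\end{proof}

\section{Boundary values}\label{sec:values}

\subsection{Prescribing the boundary}
We modify a conformal metric at large scales so that its completion has a given boundary. For a continuous weight $\rho>0$ on a planar domain, let $d_\rho$ be the length metric with length element $\rho\,ds$.

\begin{lemm}\label{lem:construct}
Let $\Omega\subset\R^2$ be a simply connected domain, $\widehat\Omega$ a metrizable compactification of $\Omega$, and $\rho>0$ continuous on $\Omega$. Let $F$ be a continuous map from $\widehat\Omega$ to a Banach space, and let $\delta\colon\widehat\Omega\to[0,\infty)$ be continuous with zero set $\widehat\Omega\setminus\Omega$. Assume that
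\begin{equation}\label{eq:lip}
 \|F(p)-F(q)\|+|\delta(p)-\delta(q)|\le d_\rho(p,q)\quad\text{for }p,q\in\Omega.
\end{equation}
Then
\[
 d(p,q)=\min\{d_\rho(p,q),\ \|F(p)-F(q)\|+\delta(p)+\delta(q)\}
\]
is a metric on $\Omega$, and $Y=(\Omega,d)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The identity $\Omega\to Y$ is $1$-quasiconformal, and the area element of $Y$ is $\rho^2$ times the Euclidean one.
\item $\partial Y=Z\coloneqq F(\widehat\Omega\setminus\Omega)$ isometrically, and $d(p,z)=\|F(p)-z\|+\delta(p)$ for $p\in Y$ and $z\in Z$.
\item The identity extends to a continuous surjection $\widehat\Omega\to\cY$ that equals $F$ on $\widehat\Omega\setminus\Omega$.
\end{enumerate}
\end{lemm}

\begin{proof}
On the disjoint union $\Omega\sqcup Z$, set $F(z)=z$ and $\delta(z)=0$ for $z\in Z$, and let $d_\rho=\infty$ whenever one of its arguments is in $Z$. Write $D(p,q)=\|F(p)-F(q)\|+\delta(p)+\delta(q)$. Both $d_\rho$ and $D$ satisfy the triangle inequality, and \eqref{eq:lip} gives $D(p,r)\le d_\rho(p,q)+D(q,r)$. Hence $d=\min\{d_\rho,D\}$ is a metric on $\Omega\sqcup Z$.

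If $p\in\Omega$ and $d(p,q)<\delta(p)$, then $d(p,q)=d_\rho(p,q)$. So $d$ induces the usual topology on $\Omega$ and agrees locally with $d_\rho$, which gives (a). The map $\widehat\Omega\to\Omega\sqcup Z$ described in (c) is continuous and surjective, because $F$ and $\delta$ are continuous. Thus $\Omega\sqcup Z$ is compact and contains $\Omega$ as a dense subset. It is therefore the completion of $Y$, and (b) and (c) follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\tau(x)=\inf\{t>0\colon A(t)\le x\}\in(0,\infty]$ and
\[
 f(x)=\int_x^\infty\min\{1,\tau(s)\}e^{-s}\,ds.
\]
Then $f$ is $1$-Lipschitz and decreases strictly to $0$. Since $\tau$ is non-increasing, $f(A(t))\le\tau(A(t))\le t$. On $\Omega=(0,\infty)\times(0,1)$, let
\[
 \rho=1,\qquad F(x,y)=\tfrac12(f(x),y),\qquad\delta(x,y)=\tfrac12\min\{x,y,1-y,f(x)\}.
\]
The map $F$ identifies $\Omega$ with an open rectangle, and we take the closed rectangle as $\widehat\Omega$. By Lemma~\ref{lem:construct}, $Y$ is a metric Jordan domain and $\partial Y$ is isometric to the boundary of the rectangle. The set $\partial_\infty Y$ is the side corresponding to $x=\infty$. Moreover $d((x,y),\partial Y)\le f(x)$. So the points at distance more than $t$ from $\partial Y$ satisfy $x<A(t)$, which gives the area bound.

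A Riemann map $\D\to\Omega$ is $1$-quasiconformal as a map onto $Y$. At the point of $\T$ corresponding to $x=\infty$, its cluster set is the arc $\partial_\infty Y$. Any other quasiconformal map onto $Y$ differs from it by a quasiconformal self-map of $\D$, and these extend to homeomorphisms of $\cD$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:douglas}}
The Douglas integral and the $L^2$-norms of upper gradients are M\"obius invariant. We carry out both estimates in the upper half-plane, with coordinates $(x,t)$. Let $w(s)$ be the $L^2(\R)$-norm of $x\mapsto d(g(x+s),g(x))$, so that
\[
 \Dou(g)=2\int_0^\infty\frac{w(s)^2}{s^2}\,ds=\int_0^\infty\frac{w(2t)^2}{t^2}\,dt.
\]

(a) We may assume that $\HH^2(Y)<\infty$. Let $G$ be an upper gradient of $\phi$, and let $a(s)=\|G(\cdot,s)\|_{L^2(\R)}$. Joining $x-t$ to $x+t$ by two segments through $(x,t)$ gives
\[
 d(g(x-t),g(x+t))\le\sqrt2\int_0^t\bigl(G(x-t+s,s)+G(x+t-s,s)\bigr)\,ds.
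\]
By Minkowski's inequality, $w(2t)\le2\sqrt2\int_0^ta(s)\,ds$. Hardy's inequality now yields $\Dou(g)\le32\|G\|_{L^2}^2$. Let $G\to\rho_\phi$ in $L^2$ and use \eqref{eq:analytic}.

(b) Embed $Z$ isometrically into a Banach space, and let $F$ be the Poisson integral of $g$. It is continuous on $\cD$, equals $g$ on $\T$, and is smooth in $\D$. The gradient of the Poisson kernel of the half-plane has length $\pi^{-1}(s^2+t^2)^{-1}$ at $(s,t)$, and its integral in $s$ vanishes. Hence the operator norm of the differential satisfies
\[
 \|DF(x,t)\|\le\frac1\pi\int_\R\frac{d(g(x+s),g(x))}{s^2+t^2}\,ds.
\]
Minkowski's inequality and the bound $s(s+t)\le\frac32(s^2+t^2)$ give
\[
 \Bigl(\int_\R\|DF(x,t)\|^2\,dx\Bigr)^{1/2}\le\frac3\pi\int_0^\infty\frac{w(s)/s}{s+t}\,ds.
\]
By Hilbert's inequality, the kernel $(s+t)^{-1}$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. Thus $\int\|DF\|^2\le\frac92\Dou(g)$.

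Back in the disk, apply Lemma~\ref{lem:construct} with $\widehat\Omega=\cD$, $\rho=\|DF\|+\epsilon$ and $\delta(z)=\epsilon(1-|z|)$. For small $\epsilon>0$ we get $\HH^2(Y)\le5\Dou(g)$, and the identity $\D\to Y$ is the required map. Let $\Phi$ be its extension.

Finally, suppose that $Z$ is a Jordan curve and $g$ is monotone. After a suitable topological identification of $Z$ with $\T$, we have $g(e^{i\theta})=e^{i\alpha(\theta)}$. Here $\alpha$ is continuous and non-decreasing, and $\alpha(\theta+2\pi)=\alpha(\theta)+2\pi$. The map
\[
 re^{i\theta}\mapsto re^{i((1-r)\theta+r\alpha(\theta))}
\]
is a continuous surjection of $\cD$ onto itself with the same fibers as $\Phi$. The two maps therefore induce a homeomorphism $\cD\to\cY$ that takes $\D$ onto $Y$. \qed

\begin{exm}\label{ex:large}
Every arc of $\T$ supports a continuous function with values in $[0,1]$ that equals $1$ on a subarc and has arbitrarily small Douglas integral; a truncated logarithm will do. Fix $n\ge1$. Choose such a function $\beta_v$ for each non-empty finite word $v$ in the alphabet $\{0,1\}^n$. We require that words of equal length give disjoint supports, that $\beta_v=1$ on the supports belonging to the extensions of $v$, and that $\sum_v\Dou(\beta_v)^{1/2}<\infty$.

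Let $a(v)\in\R^n$ be the last letter of $v$, and let $|v|$ be its length. Then $f=\sum_v2^{-|v|}a(v)\beta_v$ is continuous, $\Dou(f)<\infty$, and $f(\T)\supset[0,1]^n$. Apply Theorem~\ref{thm:douglas} to the embedding $g(\xi)=(\xi,f(\xi))\in\R^{n+2}$. We obtain a metric Jordan domain of finite area, conformally parametrized by $\D$, whose boundary has Hausdorff dimension at least $n$.
\end{exm}

\section{Quasiconformality of the extension}\label{sec:qc}

Throughout this section, $Y$, $\phi$, $\Phi$ and $g$ are as in Theorem~\ref{thm:qc}, and $\psi=\phi^{-1}$. For a path $\gamma$ in $\cY$, we let
\[
 T_\gamma=\{\xi\in\T\colon g(\xi)\in|\gamma|\}.
\]
We first show that the area of $\partial Y$ has no effect on modulus. We then reduce quasiconformality to the vanishing of $m(T_\gamma)$ for almost every $\gamma$. When this fails, the non-removable set will consist of points that belong to $T_\gamma$ for a definite proportion of the paths.

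\subsection{Paths along the boundary}

\begin{lemm}\label{lem:boundary}
There is a Borel set $R\subset\partial Y$ of $\sigma$-finite length such that $\int_\gamma\chi_{\partial Y\setminus R}\,ds=0$ for every rectifiable path $\gamma$ in $\cY$. Consequently, for every path family $\Gamma$ in $\cY$,
\begin{equation}\label{eq:modY}
 \Mod\Gamma=\inf\Bigl\{\int_Y\rho^2\,d\HH^2\colon\rho\text{ is admissible for }\Gamma\Bigr\}.
\end{equation}
\end{lemm}

\begin{proof}
Let $Q\subset\cY$ be countable and dense, and let $u_a=d(a,\cdot)$. For $a,p,q\in Q$, let $S(a,p,q)$ be the set of $y\in\partial Y$ for which there are paths from $p$ to $y$ and from $q$ to $y$ that lie, apart from their final points, in $\{u_a<u_a(y)\}$ and $\{u_a>u_a(y)\}$, respectively. This set is a projection of a Borel subset of a Polish space. So it is analytic, and hence universally measurable.

We claim that $u_a$ takes each value $t$ at most twice on $S(a,p,q)$. Suppose that $y_1,y_2,y_3$ are three such points, and attach an open disk to $\cY$ along $\partial Y$ to form a sphere. The attached disk, the path component of $p$ in $\{u_a<t\}$, and the path component of $q$ in $\{u_a>t\}$ are pairwise disjoint. Each $y_i$ is accessible by a path from each of them. So each of the three sets contains, apart from the endpoints, a triod with endpoints $y_1,y_2,y_3$. This embeds the graph $K_{3,3}$ in the sphere, which is impossible.

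Consider the compact sets $A$ that lie on a rectifiable path and satisfy $A\subset S(a,p,q)$ and $\HH^1(u_a(A))>0$ for some $a,p,q\in Q$. Take a maximal family of pairwise disjoint sets of this kind. By the claim, only countably many members belong to each triple $(a,p,q)$. Hence their union $R$ is a Borel set of $\sigma$-finite length.

Let $\gamma$ be parametrized by arc length, and suppose that $\gamma^{-1}(\partial Y\setminus R)$ has positive measure. The metric speed of $\gamma$ equals $\sup_{a\in Q}|(u_a\circ\gamma)'|$ almost everywhere \cite[Section 4.1]{AT04}. So for almost every $s$ there is $a\in Q$ with $(u_a\circ\gamma)'(s)\ne0$. Near such an $s$, the path lies in $\{u_a<u_a(\gamma(s))\}$ on one side of $s$ and in $\{u_a>u_a(\gamma(s))\}$ on the other. The path components of these open sets are open, so they meet $Q$. Therefore, if $\gamma(s)\in\partial Y$, then $\gamma(s)\in S(a,p,q)$ for some $p,q\in Q$.

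We thus find a triple $(a,p,q)$ and a compact set $J$ of positive measure with $\gamma(J)\subset S(a,p,q)\setminus R$ and $(u_a\circ\gamma)'\ne0$ on $J$. The area formula gives $\HH^1(u_a(\gamma(J)))>0$, which contradicts maximality.

Finally, an admissible function stays admissible if we redefine it as $\infty$ on $R$ and $0$ on $\partial Y\setminus R$. Since $\HH^2(R)=0$, we obtain \eqref{eq:modY}.
\end{proof}

\begin{lemm}\label{lem:reduction}
If $\Phi$ is injective and $m(T_\gamma)=0$ for almost every path $\gamma$ in $\cY$, then $\Phi$ is $K$-quasiconformal.
\end{lemm}

\begin{proof}
Let $\Psi=\Phi^{-1}$. By \eqref{eq:analytic}, $\rho_\psi\in L^2(Y)$. For almost every rectifiable $\gamma$ in $\cY$, we have $\int_\gamma\rho_\psi\,ds<\infty$, all subpaths in $Y$ are good for $(\Psi,\rho_\psi)$, and $\Psi(|\gamma|\setminus Y)=T_\gamma$ has zero length. Such a path is good by Lemma~\ref{lem:gaps}.

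Let $\rho$ be admissible for a family $\Gamma$ in $\cD$. By \eqref{eq:chain}, $(\rho\circ\Psi)\rho_\psi$ is admissible for $\Phi\Gamma$ outside a subfamily of zero modulus. So \eqref{eq:analytic} gives $\Mod\Phi\Gamma\le K\Mod\Gamma$. The other inequality is Lemma~\ref{lem:oneside}.
\end{proof}

\subsection{Finding a non-removable set}
The next lemma is a compact case of the duality between modulus and probability measures due to Ambrosio, Di Marino and Savar\'e \cite{ADS15}. We include the short proof.

\begin{lemm}\label{lem:plan}
Let $\Gamma$ be a family of $n$-Lipschitz paths $[0,1]\to\cY$ that is compact in the uniform topology and has positive modulus. There are a Borel probability measure $\PP$ on $\Gamma$ and $M<\infty$ such that
\begin{equation}\label{eq:plan}
 \int_\Gamma\int_\gamma\rho\,ds\,d\PP(\gamma)\le M\|\rho\|_{L^2(Y)}\quad\text{for all Borel }\rho\colon\cY\to[0,\infty].
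\end{equation}
In particular, $\PP$ vanishes on families of zero modulus.
\end{lemm}

\begin{proof}
Choose $M$ with $M^{-2}\le\Mod\Gamma$. Let $\mathcal C$ be the convex set of continuous $\rho\ge0$ on $\cY$ with $\|\rho\|_{L^2(Y)}\le1$. By \eqref{eq:modY}, $\inf_{\gamma\in\Gamma}\int_\gamma\rho\,ds\le M$ for each $\rho\in\mathcal C$.

The left-hand side of \eqref{eq:plan} is affine and continuous in $\rho\in\mathcal C$ for the supremum norm. The function $\gamma\mapsto\int_\gamma\rho\,ds$ is lower semicontinuous. Hence the left-hand side is also affine and lower semicontinuous in $\PP$, which ranges over the weakly compact convex set of probability measures on $\Gamma$. The minimax theorem \cite{Sio58} gives one $\PP$ for which it is at most $M$ for all $\rho\in\mathcal C$.

This proves \eqref{eq:plan} for continuous $\rho$. The left-hand side is the integral of $\rho$ against a finite Borel measure $\beta$. So the general case follows by approximation in $L^2(\beta+\HH^2|_Y)$ and monotone convergence.
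\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\Phi$ is not a $K$-quasiconformal homeomorphism. Then there is a non-removable compact set $E\subset\T$ such that $\HH^1(g(E))=0$ and no point of $g(E)$ is negligible.
\end{prop}

\begin{proof}
Suppose first that $\Phi$ is not injective. Since it is monotone, $g$ maps some closed arc $E$ to a point. The radial segments from $E$ to the circle $\{|z|=1/2\}$ have positive modulus. By Lemma~\ref{lem:oneside}, the point $g(E)$ is not negligible, so $E$ is as required.

Assume from now on that $\Phi$ is a homeomorphism, and let $\Psi=\Phi^{-1}$. Let $\Gamma_n$ be the family of $n$-Lipschitz paths $\gamma\colon[0,1]\to\cY$ with $m(T_\gamma)\ge1/n$. These paths are non-constant. The set of pairs $(\xi,\gamma)$ with $\xi\in T_\gamma$ is closed, so $m(T_\gamma)$ is upper semicontinuous in $\gamma$ and $\Gamma_n$ is compact. By Lemma~\ref{lem:reduction} and subadditivity, some $\Gamma_n$ has positive modulus. Let $\PP$ be given by Lemma~\ref{lem:plan} for this family, and define
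\[
 h(\xi)=\PP(\{\gamma\colon\xi\in T_\gamma\}),\qquad E_k=\{\xi\in\T\colon h(\xi)\ge2^{-k}\}.
\]
The function $h$ is upper semicontinuous, so $E_k$ is compact. No point of $g(E_k)$ is negligible, because $\PP$ vanishes on families of zero modulus.

We claim that $\HH^1(g(E_k))=0$. By Howroyd's theorem \cite{How95}, \cite[Theorem 8.19]{Mat95}, a compact metric space of positive $\HH^1$-measure has a compact subset of positive and finite measure. If $A$ were such a subset of $g(E_k)$, then Fubini's theorem and \eqref{eq:plan} would give
\[
 2^{-k}\HH^1(A)\le\int\HH^1(A\cap|\gamma|)\,d\PP(\gamma)\le\int\!\int_\gamma\chi_{\partial Y}\,ds\,d\PP(\gamma)=0.
\]
This proves the claim.

It remains to show that some $E_k$ is not removable. Suppose that all of them are. Choose probability measures $\nu_k$ with smooth densities, supported in $\T\setminus E_k$, with $I(\nu_k)\le4^{-k}$. Let $W_k=W_{\nu_k}$, which is smooth on $\cD$, and define
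\[
 f_k\colon\cD\to\cD,\qquad f_k(z)=z\exp(2i\im W_k(z)).
\]
The derivative of $\alpha_k(\theta)=\theta+2\im W_k(e^{i\theta})$ is $1+2\re\sum_{j\ge1}\hat\nu_k(j)e^{ij\theta}$, which is the density $d\nu_k/dm$. Hence
\begin{equation}\label{eq:fk}
 \|Df_k\|\le1+2|W_k'|\quad\text{and}\quad\HH^1(f_k(T))\le2\pi\nu_k(T)\quad\text{for compact }T\subset\T.
\end{equation}
By \eqref{eq:energy}, $W_k\to0$ in $L^2(m)$. The functions $\alpha_k$ are non-decreasing, so it follows that $\alpha_k(\theta)\to\theta$ uniformly. By the maximum principle, $\im W_k\to0$ uniformly on $\cD$. Thus $f_k$ converges uniformly to the identity.

Let $G_k=(|W_k'|\circ\psi)\rho_\psi$ on $Y$ and $G_k=0$ on $\partial Y$. From \eqref{eq:plan}, \eqref{eq:analytic} and \eqref{eq:energy} we get
\[
 \int\!\int_\gamma G_k\,ds\,d\PP(\gamma)\le M\sqrt{\pi K}\,2^{-k}.
\]
Since $h<2^{-k}$ on the support of $\nu_k$, Fubini's theorem gives
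\[
 \int\nu_k(T_\gamma)\,d\PP(\gamma)=\int h\,d\nu_k\le2^{-k}.
\]
Both bounds are summable in $k$. Therefore $\PP$-almost every $\gamma$ satisfies
\begin{equation}\label{eq:tozero}
 \int_\gamma G_k\,ds\to0\quad\text{and}\quad\nu_k(T_\gamma)\to0.
\end{equation}
Fix such a $\gamma\in\Gamma_n$ for which, in addition, $\int_\gamma\rho_\psi\,ds<\infty$ and all subpaths in $Y$ are good for $(\Psi,\rho_\psi)$.

By \eqref{eq:chain} and \eqref{eq:fk}, the subpaths of $\gamma$ in $Y$ are also good for $(f_k\circ\Psi,\rho_\psi+2G_k)$. Let $\gamma'$ be any subpath of $\gamma$, with endpoints $p$ and $q$. Lemma~\ref{lem:gaps} and \eqref{eq:fk} give
\[
 |f_k(\Psi(p))-f_k(\Psi(q))|\le2\pi\nu_k(T_\gamma)+\int_{\gamma'}(\rho_\psi+2G_k)\,ds.
\]
Letting $k\to\infty$ and using \eqref{eq:tozero}, we see that $\gamma$ is good for $(\Psi,\rho_\psi)$. But $\rho_\psi$ vanishes on $\partial Y$, so \eqref{eq:chain} yields
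\[
 \HH^1(T_\gamma)\le\int_{\Psi\circ\gamma}\chi_{\T}\,ds\le\int_\gamma\chi_{\partial Y}\,\rho_\psi\,ds=0.
\]
This contradicts $\gamma\in\Gamma_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qc}}
A non-removable set has positive measure. So by Proposition~\ref{prop:key}, each of (ii) and (iii) implies that $\Phi$ is a $K$-quasiconformal homeomorphism. Also (i) implies (ii), since the non-constant paths through a point of $\cD$ have zero modulus.

To prove that (i) implies (iii), suppose that $\Phi$ is quasiconformal and that $E\subset\T$ is a non-removable compact set with $\HH^1(g(E))=0$. The set $O=\T\setminus E$ is non-empty, since $\partial Y$ has positive length.

We first construct a harmonic function $H$ on $\D$ such that
\begin{equation}\label{eq:H}
 0\le H\le L<\infty,\quad H(0)>0,\quad\nabla H\in L^2(\D),\quad\lim_{z\to\xi}H(z)=0\ \text{ for }\xi\in O.
\end{equation}
Let $O_1\subset O_2\subset\cdots$ be finite unions of closed arcs in $O$ whose interiors exhaust $O$. Let $\nu_j$ be the equilibrium measure of $O_j$, and let $V_j=I(\nu_j)$. Since $E$ is not removable, $V_j$ decreases to some $V>0$. The logarithmic potential $U_j$ of $\nu_j$ is continuous, is at most $V_j$, and equals $V_j$ on $O_j$ \cite[Chapters 3 and 4]{Ran95}. Also $U_j(0)=0$, and $U_j\ge-\log2$ on $\cD$.

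Put $H_j=V_j-U_j$ and $L=V_1+\log2$, and let $\omega$ denote harmonic measure in $\D$. Then $0\le H_j\le L\,\omega(\cdot,\T\setminus O_i)$ for $j\ge i$. By \eqref{eq:energy}, $\int_\D|\nabla H_j|^2=\pi V_j$. Any locally uniform subsequential limit $H$ of the $H_j$ satisfies \eqref{eq:H}, with $H(0)=V$.

For $0<t<V$, let $\Omega_t$ be the component of $\{H>t\}$ containing $0$, and let $C_t$ be its boundary in $\C$. By the minimum principle $\Omega_t$ is simply connected, so $C_t$ is a continuum. By \eqref{eq:H}, $C_t\subset\{H=t\}\cup E$. If $N\subset\T$ is an open set containing $C_t\cap\T$, the maximum principle gives $H\le t+L\,\omega(\cdot,N)$ on $\Omega_t$. Evaluating at $0$, we obtain
\begin{equation}\label{eq:contact}
 m(C_t\cap\T)\ge(V-t)/L>0.
\end{equation}

The paths $\sigma$ in $\cD$ with $m(|\sigma|\cap\T)>0$ form a family of zero modulus. By (i), so do their images. Hence there is a Borel function $\rho\ge0$ in $L^2(\cY)$ such that $\int_{\Phi\circ\sigma}\rho\,ds=\infty$ for each such $\sigma$ with $\Phi\circ\sigma$ rectifiable.

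Let $G_0\in L^2(\D)$ be a non-negative Borel function with infinite integral over every rectifiable path in $\D$ that is not good for $(\phi,\rho_\phi)$. By \eqref{eq:analytic},
\[
 G=1+G_0+(1+\rho\circ\phi)\rho_\phi\in L^2(\D).
\]
The coarea formula gives $\int_0^V\int_{\{H=t\}}G\,d\HH^1\,dt\le\int_\D G|\nabla H|\,d\HH^2<\infty$. Fix $t\in(0,V)$ for which the inner integral is finite.

The continuum $C_t$ then has finite length. So, up to a set of zero length, it is a countable union of rectifiable arcs \cite[Theorem 3.14]{Fal85}. By \eqref{eq:contact}, one of these is the image of an injective path $\sigma$ with $m(|\sigma|\cap\T)>0$. By injectivity, $\int_\sigma G\chi_\D\,ds<\infty$. In particular, all subpaths of $\sigma$ in $\D$ are good for $(\Phi,\rho_\phi)$.

Since $\Phi(|\sigma|\setminus\D)\subset g(E)$ has zero length, Lemma~\ref{lem:gaps} shows that $\sigma$ itself is good. Thus $\Phi\circ\sigma$ is rectifiable, and \eqref{eq:chain} gives
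\[
 \int_{\Phi\circ\sigma}\rho\,ds\le\int_\sigma G\chi_\D\,ds<\infty.
\]
This contradicts the choice of $\rho$. \qed

\section{Planar quasicircles}\label{sec:planar}

In this section $Y$ is a metric Jordan domain and $Z=\partial Y$ has $\lambda$-bounded turning. We set $\kappa=1/(32\lambda)$. As in \cite{BHR01,MW13,Iko21}, the dimension drops because every scale contributes area away from the boundary. The next lemma finds this area from topology alone. It separates the two sides of a boundary point as in \cite[Theorem 8.2]{MW13}, and uses a winding number in place of the connectivity and regularity assumptions made there.

\begin{lemm}\label{lem:area}
For $y\in Z$ and $0<t\le\frac12\diam Z$,
\[
 \HH^2(\{p\in B(y,t/2)\colon\kappa t<d(p,Z)<2\kappa t\})\ge\frac{t^2}{256\lambda}.
\]
\end{lemm}

\begin{proof}
Choose $z\in Z$ with $d(y,z)\ge t$. Let $Z_1,Z_2$ be the two closed arcs of $Z$ from $y$ to $z$, and let $d_i=d(\cdot,Z_i)$. We claim that
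\begin{equation}\label{eq:sides}
 d_1(p)+d_2(p)\ge4\kappa t\quad\text{if }t/4<d(p,y)<t/2.
\end{equation}
Indeed, let $a_i\in Z_i$ be nearest to $p$. Some continuum in $Z$ of diameter at most $\lambda(d_1(p)+d_2(p))$ contains $a_1$ and $a_2$. It must contain $y$ or $z$. Hence $t/4\le d(p,\{y,z\})\le2\lambda(d_1(p)+d_2(p))$, which is \eqref{eq:sides}.

Consider the $\sqrt2$-Lipschitz map $P=(d(\cdot,y),d_1)\colon\cY\to\R^2$, and a point $(s,\tau)$ in the rectangle $(t/4,t/2)\times(\kappa t,2\kappa t)$. The paths $P|_{Z_1}$ and $P|_{Z_2}$ both join $(0,0)$ to $(d(y,z),0)$. These endpoints lie on opposite sides of the line $\{s\}\times\R$. The first path avoids the ray $\{s\}\times[\tau,\infty)$. By \eqref{eq:sides}, the second avoids $\{s\}\times(-\infty,\tau]$. So $P|_Z$ has winding number $\pm1$ around $(s,\tau)$.

Since $\cY$ is a closed disk, $P(p)=(s,\tau)$ for some $p\in\cY$. By \eqref{eq:sides}, $d_2(p)>\tau$, so $d(p,Z)=\tau$. Thus $P$ maps the set in the statement onto a set containing a rectangle of area $\kappa t^2/4$. As $P$ increases area by a factor of at most $2$, the lemma follows.
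\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
For $X\subset Z$, let $N(X,t)$ be the least number of closed balls of radius $t$, centered in $Z$, that cover $X$. Fix $x\in Z$ and $0<R\le\frac14\diam Z$, and let $X=Z\cap\overline B(x,R)$.

For $0<t\le R$, a maximal $t$-separated subset of $X$ has at least $N(X,t)$ points. The open balls of radius $t/2$ around them are disjoint and lie in $B(x,2R)$. By Lemma~\ref{lem:area},
\[
 N(X,t)\,t^2\le256\lambda\,\HH^2(\{p\in B(x,2R)\colon\kappa t<d(p,Z)<2\kappa t\}).
\]
We integrate against $dt/t$. Each $p\in Y$ is counted for a set of $t$ of logarithmic length at most $\log2<1$, so
\begin{equation}\label{eq:carleson}
 \int_0^RN(X,t)\,t\,dt\le256\lambda\,\HH^2(Y\cap B(x,2R)).
\end{equation}
By \eqref{eq:growth}, the right-hand side is at most $AR^2$, where $A=1024\lambda C_U$.

Let $M(t)=\int_0^tN(X,s)\,s\,ds$ for $0<t\le R$. Cover $X$ by $N(X,t)$ balls of radius $t$, and apply the last bound to each of them. This gives
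\[
 M(t)\le At^2N(X,t)=AtM'(t)\quad\text{for almost every }t.
\]
Since $M$ is absolutely continuous, $t^{-1/A}M(t)$ is non-decreasing. As $N(X,\cdot)$ is non-increasing,
\[
 \tfrac12t^2N(X,t)\le M(t)\le(t/R)^{1/A}AR^2.
\]
Thus $N(X,t)\le2A(R/t)^{2-1/A}$. Larger balls are covered by a bounded number of balls of radius $\frac14\diam Z$. We conclude that $\dim_AZ\le2-1/A$.

In particular $Z$ is doubling. A doubling Jordan curve with bounded turning is a quasicircle \cite{TV80}. By Herron and Meyer \cite{HM12}, a quasicircle of Assouad dimension less than $2$ is bi-Lipschitz equivalent to a planar one.
\end{proof}

\begin{exm}\label{ex:snow}
Let $1/2<\alpha<1$ and $Y=(\D,d_\rho)$, where $\rho(z)=(1-|z|)^{\alpha-1}$. Then $\cY$ is $\cD$, and for $\xi\in\T$ and $z\in\cD$ the distance $d_\rho(\xi,z)$ is comparable to $|\xi-z|^\alpha$ with absolute constants. Hence $\lambda$ can be taken to be an absolute constant, and $\dim_A\partial Y=1/\alpha$. Integrating $\rho^2$ shows that \eqref{eq:growth} holds with $C_U=C/(2\alpha-1)$ for an absolute constant $C$. So $2-\dim_A\partial Y\le2C/C_U$.
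\end{exm}

\section{Concluding remarks}\label{sec:remarks}

The proof of \eqref{eq:carleson} does not use \eqref{eq:growth}. So a bounded turning curve $Z$ can bound a metric Jordan domain of finite area only if $\int_0^1N(Z,t)\,t\,dt<\infty$. The snowflaked circle $(\T,|\xi-\eta|^{1/2})$ violates this, although its Hausdorff $2$-measure is finite. The filling problem stated in \cite[Section 1.5]{NR22} therefore has a negative answer.

The proof of Theorem~\ref{thm:cara} is not tied to dimension two. It applies to the unit ball of $\R^n$, with $n$-modulus and $\HH^n$, because two connected subsets of the ball that accumulate at a common boundary point are joined by a family of infinite modulus \cite[Section 17]{Vai71}. In contrast, the proof of Theorem~\ref{thm:qc} relies on planar topology and conjugate functions, and we do not know an analogue of (iii) for $n\ge3$. We have also not determined whether the dependence on $\lambda$ in Theorem~\ref{thm:planar} is optimal.

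\end{document}
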